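\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\KK}{\mathcal K}
\newcommand{\bX}{\bar X}
\newcommand{\bY}{\bar Y}
\newcommand{\bZ}{\bar Z}
\newcommand{\bK}{\bar K}
\newcommand{\ext}{\mathsf{\Lambda}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of the Habiro--Vera decomposition of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Habiro and Vera that the Torelli group of a surface with one boundary component is the product of four terms of the double Johnson filtration and the Johnson subgroup. The proof rests on four substitutions in a free group, and the Johnson homomorphism is computed on only one of them. We also shorten the determination of the Lie algebra of the double lower central series of a free group, and we show that the Johnson subgroup cannot in general be left out of the decomposition.
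\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A mapping class of a surface with one boundary component is determined by its action on the fundamental group. Filtrations of this free group therefore give filtrations of the mapping class group $\M$. The lower central series gives the Johnson filtration, which begins with the \emph{Torelli group} $\I$ and the \emph{Johnson subgroup} $\KK$. Habiro and Massuyeau \cite{HM} extended the construction to other series. Habiro and Vera \cite{HV} then used the two handlebodies of the standard Heegaard splitting of $S^3$ to define a family $(\M_{m,n})_{m,n\ge -1}$ of subgroups of $\M$, the \emph{double Johnson filtration}.

\subsection{Decomposition of the Torelli group}

The two filtrations are related by the equality
\begin{equation}\label{main}
\I=\M_{2,-1}\cdot\M_{1,0}\cdot\M_{0,1}\cdot\M_{-1,2}\cdot\KK
\end{equation}
of \cite[Theorem 4.29]{HV}. The purpose of this paper is to give a simpler proof of it, in every genus (see Theorem~\ref{thm:main}).

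As in \cite{HV}, one has to show that the images of the first four factors under the Johnson homomorphism $\tau$ span $\ext^3H$, where $H$ is the homology of the surface. We obtain everything from one element $\beta\in\M_{1,0}$. It is given by a formula from which both its membership in $\M_{1,0}$ and the value $\tau(\beta)$ can be read off. Up to permuting the handles and exchanging the two handlebodies, the standard basis of $\ext^3H$ has only three kinds of vectors. The first is $\tau(\beta)$, a commutator with a handle slide gives the second, and a further commutator with a Dehn twist gives the third.

\subsection{Relation with earlier work}

The proof in \cite[Proposition 4.28]{HV} starts from two families of products of Dehn twists along curves shown in pictures, one for $\M_{2,-1}$ and one for $\M_{1,0}$. Each family requires a verification of membership and a computation of $\tau$, whose details are left to the reader. The argument also draws on the filtration of the handlebody group from \cite{HM} and on the eyeglass twists of \cite{FS}. Here the first family is not needed, and the second is replaced by a single formula. We use no curves, no three-dimensional topology and no result of \cite{HM} or \cite{HV}, and every verification is written out.

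The method of moving one bounding pair map around by equivariance is due to Johnson \cite{J}. Morita \cite[Lemma 2.5]{Mo} computed the image under $\tau$ of the part of $\I$ lying in the handlebody group, and Faes \cite[Section 6]{F} did the same for the Goeritz group. Their statements concern larger groups than the factors in \eqref{main}. Our substitutions are algebraic forms of familiar homeomorphisms (see \cite{S,P}), and our use of the handle slide corresponds to the use of an eyeglass twist in \cite{HV}. Lemma~\ref{lem:comm} is a classical observation going back to Kaloujnine \cite{Ka}. Our contribution is to combine these ideas so that almost no computation remains.

\subsection{The case of free groups}

Two further theorems of \cite{HV} concern a free group with a partitioned basis. The first identifies the Lie algebra of the double lower central series, and we derive it in a few lines from the Magnus--Witt theorem (see Theorem~\ref{thm:lie}). The second is an analogue of \eqref{main} for $IA$-automorphisms, without the last factor. We show that it fails as stated (see Proposition~\ref{prop:IA}). Neither result is used in the proof of \eqref{main}.

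\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the definitions and two elementary lemmas. The decomposition is proved in Section~\ref{sec:torelli}, and free groups are treated in Section~\ref{sec:free}. Numbered references to \cite{HV} are to the arXiv version.

\section{Double filtrations}\label{sec:prelim}

In this section we recall the objects appearing in \eqref{main} and the classical facts that we use.

\subsection{Preliminaries and notations}

We write $[a,b]=aba^{-1}b^{-1}$ and ${}^ab=aba^{-1}$, and $\Gamma_kE$ for the lower central series of a group $E$, with $\Gamma_1E=E$. For $h\in\Aut(E)$ and $e\in E$ we write $[h,e]=h(e)e^{-1}$.

Let $\Sigma$ be a genus $g$ Heegaard surface of $S^3$ with an open disk removed. The group $K=\pi_1(\Sigma)$ is free on the meridians $X=\{x_1,\dots,x_g\}$ and the parallels $Y=\{y_1,\dots,y_g\}$, oriented so that the boundary loop is
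\[
\zeta=[x_1,y_1]\cdots[x_g,y_g].
\]
(These are the inverses of the generators of \cite{HV}.) Let $\bX$ and $\bY$ be the normal closures of $X$ and $Y$. Let $a_i,b_i\in H=K/\Gamma_2K$ be the classes of $x_i,y_i$, and let $A$ and $B$ be the spans of the $a_i$ and of the $b_i$. Both spans are isotropic for the intersection form $\omega$, and $\omega(a_i,b_j)=\delta_{ij}$. The groups $\I$ and $\KK$ are the kernels of the actions of $\M$ on $H$ and on $K/\Gamma_3K$.

We use three classical facts.
\begin{enumerate}
\item[(a)] (Dehn--Nielsen, see \cite[Chapter 5]{ZVC}.) The action on $K$ identifies $\M$ with the stabilizer of $\zeta$ in $\Aut(K)$.
\item[(b)] (See \cite{MKS}.) A surjective endomorphism of a free group of finite rank is injective.
\item[(c)] (Johnson \cite{J}.) For $h\in\I$, the map $k\mapsto[h,k]$ induces a linear map $\tau(h)$ from $H$ to $\Gamma_2K/\Gamma_3K=\ext^2H$. This defines a homomorphism $\tau$ with kernel $\KK$. Its values lie in $\ext^3H$, embedded in $\Hom(H,\ext^2H)$ by
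\begin{equation}\label{wedge}
(p\wedge q\wedge r)(z)=\omega(p,z)\,q\wedge r+\omega(q,z)\,r\wedge p+\omega(r,z)\,p\wedge q,
\end{equation}
and $\tau({}^fh)=f_*\tau(h)$ for all $f\in\M$.
\end{enumerate}
We do not use the surjectivity of $\tau$ onto $\ext^3H$.

\subsection{The groups \texorpdfstring{$\M_{m,n}$}{M(m,n)}}

The \emph{double lower central series} is given by $K_{0,0}=K$ and, for $m,n\ge1$,
\begin{equation}\label{dlcs}
K_{m,0}=\Gamma_m\bX,\qquad K_{0,n}=\Gamma_n\bY,\qquad K_{m,n}=[\bX,K_{m-1,n}]\,[\bY,K_{m,n-1}].
\end{equation}
A negative index is read as $0$. For $m,n\ge-1$ set
\begin{equation}\label{def}
\M_{m,n}=\{h\in\M\mid [h^{\pm1},\bX]\subset K_{m+1,n},\ [h^{\pm1},\bY]\subset K_{m,n+1}\},
\end{equation}
as in \cite[Proposition 4.8]{HV} (see also Remark~\ref{rem:def}). Since $K=\bX\bY$, this means the following.
\begin{itemize}
\item The \emph{Goeritz group} $\G=\M_{0,0}$ is the stabilizer of both $\bX$ and $\bY$.
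\item $\M_{1,0}$ is the kernel of the action of $\G$ on $\bX/\Gamma_2\bX$ and $\bY/[\bX,\bY]$.
\item $\T=\M_{1,-1}$ is the kernel of the action of the stabilizer of $\bX$ on $K/\bX$ and $\bX/\Gamma_2\bX$.
\item $\M_{2,-1}$ is the kernel of the action of that stabilizer on $K/\Gamma_2\bX$ and $\bX/\Gamma_3\bX$.
\end{itemize}
Thus $\M_{1,0}$ and $\M_{2,-1}$ are subgroups of $\I$ normalized by $\G$, and $\M_{1,0}\subset\T$. Exchanging $X$ and $Y$ gives the descriptions of $\M_{0,1}$ and $\M_{-1,2}$.

\begin{lemma}\label{lem:gen}
Let $Z$ be $X$ or $Y$, and let $h\in\Aut(K)$ satisfy $[h,K]\subset\bX$. If $[h,z]\in[\bX,\bZ]$ for all $z\in Z$, then $[h,\bZ]\subset[\bX,\bZ]$.
\end{lemma}

\begin{proof}
Modulo $[\bX,\bZ]$, the groups $\bX$ and $\bZ$ commute. So for $k\in K$ and $z\in Z$ we have $h({}^kz)\equiv{}^{[h,k]k}z\equiv{}^kz$. The elements ${}^kz$ generate $\bZ$.
\end{proof}

\begin{lemma}\label{lem:comm}
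We have $[\T,\T]\subset\M_{2,-1}$.
\end{lemma}

\begin{proof}
Let $N$ be an abelian normal subgroup of a group $E$. Two automorphisms $f,h$ of $E$ which are trivial on $N$ and on $E/N$ commute, because $fh(e)=[h,e][f,e]\,e$ is symmetric in $f$ and $h$. An element of $\T$ is trivial on $K/\bX$ and on $\bX/\Gamma_2\bX$, and hence on $\Gamma_2\bX/\Gamma_3\bX$. So this applies to $E=K/\Gamma_2\bX$ with $N=\bX/\Gamma_2\bX$, and to $E=\bX/\Gamma_3\bX$ with $N=\Gamma_2\bX/\Gamma_3\bX$.
\end{proof}

\section{Decomposition of the Torelli group}\label{sec:torelli}

In this section we prove \eqref{main}.

\subsection{Four mapping classes}

Let $g\ge2$. Define endomorphisms of $K$ by the following substitutions, in which $1\le i<g$ and all other generators are fixed.
\begin{align*}
t&\colon\ y_1\longmapsto y_1x_1,\\
\sigma_i&\colon\ (x_i,y_i,x_{i+1},y_{i+1})\longmapsto({}^cx_{i+1},\ {}^cy_{i+1},\ x_i,\ y_i), && c=[x_i,y_i],\\
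\phi&\colon\ (x_1,y_1,x_2,y_2)\longmapsto(x_1y_1^{-1}w^{-1},\ {}^wy_1,\ {}^wx_2,\ y_2x_2w^{-1}), && w=y_1^{-1}x_2,\\
\beta&\colon\ (x_1,y_1,x_2,y_2)\longmapsto({}^wx_1,\ {}^wy_1,\ {}^wx_2,\ y_2x_2w^{-1}), && w=[x_1,y_1]\,x_2.
\end{align*}
One may think of them as a Dehn twist, an exchange of handles, a handle slide and a bounding pair map. On $H$, the map $\sigma_i$ exchanges the indices $i$ and $i+1$, while
\begin{equation}\label{hom}
t_*\colon\ b_1\mapsto b_1+a_1,\qquad\qquad \phi_*\colon\ a_1\mapsto a_1-a_2,\quad b_2\mapsto b_2+b_1,
\end{equation}
the other basis vectors being fixed.

\begin{lemma}\label{lem:four}
We have $t\in\T$, \ $\sigma_i,\phi\in\G$, \ $\beta\in\M_{1,0}$ and $\tau(\beta)=a_1\wedge a_2\wedge b_1$.
\end{lemma}

\begin{proof}
The maps $t$ and $\sigma_i$ are surjective, and they fix $\zeta$ because $[x_1,y_1x_1]=[x_1,y_1]$ and ${}^c[x_{i+1},y_{i+1}]\cdot c=c\,[x_{i+1},y_{i+1}]$. Each of $\phi$ and $\beta$ conjugates the letters of its word $w$ by $w$, and so fixes $w$. Its image therefore contains $w$, then $y_1$ and $x_2$, and then $x_1$ and $y_2$. Both maps fix ${}^{y_2}x_2$, and $\phi$ fixes ${}^{x_1}y_1$. So they fix $\zeta$, since
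\[
[x_1,y_1][x_2,y_2]={}^{x_1}y_1\cdot(y_1^{-1}x_2)\cdot{}^{y_2}x_2^{-1}=([x_1,y_1]x_2)\cdot{}^{y_2}x_2^{-1}.
\]
By (a) and (b), all four maps belong to $\M$.

The maps $\sigma_i,\phi,\beta$ send $X$ into $\bX$ and $Y$ into $\bY$. By (b), applied to $K/\bX$ and $K/\bY$, they belong to $\G$. The map $t$ fixes $X$ and is trivial on $K/\bX$, so $t\in\T$ by Lemma~\ref{lem:gen}.

For $\beta$, the word $w$ lies in $\bX$, and
\[
[\beta,x_1]=[w,x_1],\quad [\beta,y_1]=[w,y_1],\quad [\beta,x_2]=[w,x_2],\quad [\beta,y_2]={}^{y_2}[y_1,x_1].
\]
Hence $\beta\in\M_{1,0}$ by Lemma~\ref{lem:gen}. The class of $w$ in $H$ is $a_2$. So the same four equalities say that $\tau(\beta)$ sends $a_1,b_1,a_2,b_2$ to $a_2\wedge a_1$, $a_2\wedge b_1$, $0$, $b_1\wedge a_1$. It vanishes on the other basis vectors. By \eqref{wedge}, this map is $a_1\wedge a_2\wedge b_1$.
\end{proof}

\subsection{Proof of the decomposition}

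The splitting $H=A\oplus B$ gives
\begin{equation}\label{split}
\ext^3H=\ext^3A\oplus(\ext^2A\otimes B)\oplus(A\otimes\ext^2B)\oplus\ext^3B.
\end{equation}

\begin{theorem}[Habiro--Vera]\label{thm:main}
In every genus $g\ge0$ we have
\[
\I=\M_{2,-1}\cdot\M_{1,0}\cdot\M_{0,1}\cdot\M_{-1,2}\cdot\KK.
\]
\end{theorem}

\begin{proof}
By (c), it suffices to show that the images under $\tau$ of the first four factors contain, in order, the four summands of \eqref{split}. We may assume $g\ge2$, since otherwise $\ext^3H=0$.

The groups $\tau(\M_{1,0})$ and $\tau(\M_{2,-1})$ are invariant under permutations of the indices, because $\sigma_i\in\G$. The first contains $\tau(\beta)$, and hence every $a_i\wedge a_j\wedge b_i$. If $g\ge3$, take $h\in\M_{1,0}$ with $\tau(h)=a_2\wedge a_3\wedge b_2$. Then $[\phi,h]\in\M_{1,0}$ because $\phi\in\G$, and $[t,[\phi,h]]\in\M_{2,-1}$ by Lemma~\ref{lem:comm}. By (c) and \eqref{hom},
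\begin{align*}
\tau([\phi,h])&=(\phi_*-1)(a_2\wedge a_3\wedge b_2)=a_2\wedge a_3\wedge b_1,\\
\tau([t,[\phi,h]])&=(t_*-1)(a_2\wedge a_3\wedge b_1)=a_2\wedge a_3\wedge a_1.
\end{align*}
Permuting the indices gives $\tau(\M_{1,0})\supset\ext^2A\otimes B$ and $\tau(\M_{2,-1})\supset\ext^3A$.

For the other two summands, apply the same argument to the basis $(y_g,x_g,\dots,y_1,x_1)$. Its product of commutators is $\zeta^{-1}$, whose stabilizer is again $\M$. This relabelling exchanges $A$ with $B$ and $\M_{m,n}$ with $\M_{n,m}$, and it changes \eqref{wedge} only by a sign.
\end{proof}

\begin{remark}
The four inclusions just proved are equalities, so we recover all of \cite[Proposition 4.28]{HV}. Indeed, give $A$ and $B$ the bidegrees $(1,0)$ and $(0,1)$. For $h$ in one of the four factors $\M_{m,n}$, the map $\tau(h)$ has bidegree $(m,n)$ by \eqref{def}. By \eqref{wedge}, the elements of $\ext^3H$ having this bidegree as maps form the summand $\ext^{m+1}A\otimes\ext^{n+1}B$.
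\end{remark}

\begin{remark}\label{rem:def}
In \cite[Section 4.3]{HV} the group $\M_{m,n}$ is also described by the conditions $[h^{\pm1},K_{i,j}]\subset K_{m+i,n+j}$ for all $i,j\ge0$. When an index is $-1$ these conditions can be stronger than \eqref{def}, and the theorem has to be read with \eqref{def}. To see this, let $g\ge3$. For $(m,n)=(2,-1)$ the longer list forces $h^{\pm1}(\Gamma_2\bY)\subset\bY$. The image of $h^{\pm1}(\bY)$ in the free group $K/\bY$ is then abelian and normal, hence trivial. With the symmetric argument, all four factors would lie in $\G$. But no $h\in\G\cap\I$ has $\tau(h)=a_1\wedge a_2\wedge a_3$, since $[h,y_1]\in\bY$.
\end{remark}

\section{The case of free groups}\label{sec:free}

In this section $K$ is free on $X\sqcup Y$, where $X=\{x_1,\dots,x_p\}$ and $Y=\{y_1,\dots,y_q\}$. The groups $\bX$, $\bY$, $A$, $B$ and $K_{m,n}$ are defined as before.

\subsection{The Lie algebra of the double lower central series}

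For $(m,n)\neq(0,0)$ let $\bK_{m,n}=K_{m,n}/(K_{m+1,n}K_{m,n+1})$. As usual, group commutators make $\bK=\bigoplus\bK_{m,n}$ a bigraded Lie algebra over $\mathbb Z$. Let $\mathfrak{Lie}(A,B)$ be the free Lie algebra on $A$ in degree $(1,0)$ and $B$ in degree $(0,1)$. We use the Magnus--Witt theorem \cite[Theorem 5.12]{MKS}: the Lie algebra $\mathrm{gr}\,K=\bigoplus_k\Gamma_kK/\Gamma_{k+1}K$ is free on the classes of a basis of $K$.

\begin{theorem}[{\cite[Theorem 3.13]{HV}}]\label{thm:lie}
The morphism $\varphi\colon\mathfrak{Lie}(A,B)\to\bK$ that sends $a_i$ and $b_j$ to the classes of $x_i$ and $y_j$ is an isomorphism.
\end{theorem}

\begin{proof}
The inclusions $K_{m,n}\subset\Gamma_{m+n}K$ induce a Lie morphism $\psi\colon\bK\to\mathrm{gr}\,K$. The composite $\psi\varphi$ is the Magnus--Witt isomorphism, so $\varphi$ is injective.

Since $K_{2,0}K_{1,1}=[\bX,K]$, conjugation acts trivially on $\bK_{1,0}$, so this group is generated by the classes of the $x_i$. Likewise $\bK_{0,1}$ is generated by those of the $y_j$. For $m+n\ge2$, the definition \eqref{dlcs} shows that $\bK_{m,n}$ is generated by brackets of elements of lower total degree. So $\varphi$ is surjective by induction.
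\end{proof}

\subsection{The last factor cannot be omitted}

Define $\A_{m,n}$ by \eqref{def} with $\Aut(K)$ in place of $\M$, and let $\mathcal{IA}$ be the kernel of the action of $\Aut(K)$ on $K/\Gamma_2K$. In \cite[Theorem 4.39]{HV} it is stated that $\mathcal{IA}=\A_{2,-1}\cdot\A_{1,0}\cdot\A_{0,1}\cdot\A_{-1,2}$. The argument given there shows that these four subgroups generate $\mathcal{IA}$. Their product, however, need not be a subgroup.

\begin{proposition}\label{prop:IA}
If $p,q\ge2$, then $\mathcal{IA}\neq\A_{2,-1}\cdot\A_{1,0}\cdot\A_{0,1}\cdot\A_{-1,2}$.
\end{proposition}

\begin{proof}
An element of the product has the form $f=f'f''$ with $f'(\bX)=\bX$ and $f''(\bY)=\bY$. Therefore
\begin{equation}\label{obs}
\bX\cdot f(\bY)=f'(\bX\bY)=K.
\end{equation}
Let $s_1,s_2$ generate the alternating group $A_5$. As $A_5$ is perfect, there are words $w_1,w_2$ in the commutator subgroup of the free group of rank two with $w_i(s_1,s_2)=s_i$. Define $f_1,f_2\in\mathcal{IA}$ by
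\[
f_1(x_i)=x_i\,w_i(y_1,y_2),\qquad f_2(y_i)=y_i\,w_i(x_1,x_2)^{-1}\qquad(i=1,2),
\]
the other generators being fixed. Let $\rho\colon K\to A_5$ send $y_1,y_2$ to $s_1,s_2$ and the other generators to $1$. Then $\rho f_1$ sends both $x_i$ and $y_i$ to $s_i$ for $i=1,2$, so $\rho f_1f_2$ kills $Y$. The nontrivial homomorphism $\rho$ thus kills $\bX\cdot f_1f_2(\bY)$, and $f_1f_2$ does not satisfy \eqref{obs}.
\end{proof}

\begin{remark}
The same obstruction applies to mapping classes. Every integral homology $3$-sphere is obtained from the standard splitting of $S^3$ of some genus by regluing with an element $f\in\I$, see \cite[Section 2]{Mo}. After inverting $f$ if necessary, its fundamental group is $K/(\bX\cdot f(\bY))$. For the Poincar\'e sphere this group is nontrivial, so $f$ does not satisfy \eqref{obs}. Hence in that genus, and by stabilization in every larger one, the factor $\KK$ in Theorem~\ref{thm:main} is necessary. This disproves \cite[Conjecture 4.30]{HV}.
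\end{remark}

\end{document}
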